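\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\on}{\operatorname}
\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\bL}{\mathbb L}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\uy}{{\underline y}}
\newcommand{\cHom}{\mathcal Hom}
\newcommand{\coeff}{\on{coeff}^{\on{loc}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\FLE}{FLE}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nilp}{Nilp}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Res}{Res}
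\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Ss}{SS}
\DeclareMathOperator{\Whit}{Whit}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{pr}[subsubsection]{Proposition}
\newtheorem{lm}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The quantum Betti Langlands functor, microlocally]{A microlocal construction of the quantum Betti geometric Langlands functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bogdanova constructed the quantum Betti geometric Langlands functor by showing that, under the quantum Fundamental Local Equivalence, Whittaker coefficients of nilpotent sheaves lie in the factorization homology of $\Rep_q(\check G)$. We give a short proof of this theorem. Nilpotence enters through one residue computation with Higgs fields. Miraculous duality, Eisenstein series and the spectral projector are not used.
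\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

This paper gives a direct construction of the functor
$$\bL^{\on{Betti}}_\kappa:\Shv_{\kappa,\Nilp}(\Bun_G)\longrightarrow\int_X\Rep_q(\check G),$$
which was predicted by Ben-Zvi and Nadler \cite{BZN} and first constructed by Bogdanova \cite{B}. We use only the basic structure of the Whittaker category and the non-characteristic estimates of \cite[Chapter 5]{KS}.

\subsection{Betti quantum geometric Langlands theory.}

Let $X$ be a smooth connected projective complex curve. A level $\kappa$ for $G$ determines a gerbe on $\Bun_G$ and a quantum parameter $q$ for the dual group $\check G$. According to \cite{BZN}, twisted sheaves on $\Bun_G$ with nilpotent singular support should be described by the topological factorization homology of the braided category $\Rep_q(\check G)$.

Without the twist, the comparison functor is built in \cite{GR} from the Hecke action, which is locally constant along $X$ by \cite{NY}. At a general level there are too few Hecke operators for this. The idea of \cite{B} is to use instead the Whittaker coefficient functor $\coeff$, followed by the functor
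$$\FLE:\Whit^c_\kappa(\Ran)\longrightarrow\Gamma^{\on{lax}}(\Ran,\Rep_q(\check G))$$
of Gaitsgory and Hayash (see \cite[Section 6.2]{B}). Its source is the category of Whittaker sheaves constructible along the strata of the Ran space. Its target contains $\int_X\Rep_q(\check G)$ as a full subcategory. The quantum Fundamental Local Equivalence is the conjecture of Gaitsgory and Lurie that $\FLE$ is an equivalence.

\subsection{Main result.}

We prove the main theorem of \cite{B}, under the hypothesis made there.

\begin{thm}[{\cite[Theorem 6.3.1]{B}}]\label{main}
The functor $\coeff$ sends $\Shv_{\kappa,\Nilp}(\Bun_G)$ to $\Whit^c_\kappa(\Ran)$. If the quantum Fundamental Local Equivalence holds, then $\FLE\circ\coeff$ factors through $\int_X\Rep_q(\check G)$.
\end{thm}

It follows formally from the next statement, which is unconditional. Let $U\subset X^I$ be open, and let $j:U^\circ\to U$ be the complement of the diagonals. A tuple $\lambda$ of dominant coweights and a twisted local system $\cL$ on $U^\circ$, of any rank, define a standard Whittaker object $\Delta^\lambda(\cL)$ over $U^\circ$.

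\begin{thm}\label{geom}
For $\cF\in\Shv_{\kappa,\Nilp}(\Bun_G)$, the sheaf
$$\cHom_U\bigl(j_*\Delta^\lambda(\cL),\coeff(\cF)\bigr)$$
on $U$ is the extension by zero of a locally constant sheaf on $U^\circ$.
\end{thm}

\subsection{Outline of the proof.}

One has to show that pairing with $\cF$ commutes with collision of points. The pairing is an integral over a non-proper stack, and the singular supports of its two factors meet. In \cite{B} this is handled by showing that the Poincar\'e series functor and the pairing with $\cF$ are both defined and codefined by a kernel. That argument needs a Betti version of miraculous duality, the spectral projector, the computation of constant terms of Poincar\'e series on Zastava spaces, and induction over Levi subgroups.

We rewrite the pairing as an integral that is proper and non-characteristic. In Section \ref{models} we represent $j_*\Delta^\lambda(\cL)$ by a sheaf on a manifold $Z$ proper over $U$. We then deform the bundles parametrized by $Z$ in two ways: by a parameter $z\in\bC$ dual to the Whittaker character, and by a $\fb^-$-valued polar part $v$ at an auxiliary point of $X$. The pairing becomes an integral over the half-plane $\{\re z\ge0,\ v=0\}$. Using the $\bG_m$-action, we thicken the half-plane to a bounded region cut out by $|z|$ and $\re z-|v|^2$ (Lemma \ref{cut}). No nonzero nilpotent Higgs field contributes on the boundary of this region (Lemma \ref{higgs}), and Theorem \ref{geom} follows.

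\subsubsection{Relation to earlier work.}
The definition of the functor and the criterion (\ref{cart}) are those of \cite{B}. Section \ref{models} adapts Raskin's adolescent Whittaker construction and its cleanness argument (\cite[Section 2]{Ra}, see also \cite{Ga}) to the Kirillov model and a moving divisor. The thickening by the $\bG_m$-action is due to Nadler and Taylor \cite[Section 2.2]{NT}, who used it to identify the first Whittaker coefficient with a microstalk. Lemma \ref{higgs} is a form of the transversality between the Kostant section and the nilpotent cone on which they rely. Their method was applied in \cite{B2} to twisted coefficients at a fixed divisor, under an extra hypothesis on the singular support. F{\ae}rgeman and Kj{\ae}rsgaard \cite{FK} used it to show that the untwisted first coefficient is locally constant in families of curves. What we add is that on Raskin's models one thickening works for all coweights, and keeps working when points collide.

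\subsection{Notations and conventions.}

\subsubsection{Lie theory.}
As in \cite{B}, the group $G\ne1$ is of adjoint type; see Remark \ref{other} for other groups. Fix opposite Borel subgroups $B=TN$ and $B^-=TN^-$ and simple root vectors $e_\alpha$. Let $\langle-,-\rangle$ be the Killing form and $\fg=\bigoplus\fg_n$ the grading by $\check\rho$. Let $f\in\fg_{-1}$ be the regular nilpotent element with $\langle f,e_\alpha\rangle=1$ for all simple $\alpha$. The group $\bG_m$ always acts through $\check\rho$.

\subsubsection{Sheaves.}
A sheaf is a complex of sheaves of vector spaces over a field $k$ of characteristic zero, in the analytic topology. All functors are derived, and local systems sit in degree zero. For a locally closed subset $R$, we write $k_R$ for the constant sheaf extended by zero. On spaces over $\Bun_G$, sheaves are twisted by the gerbe of $\kappa$. We use no special property of this gerbe. Like any gerbe with discrete structure group, it descends uniquely along fibrations with contractible fibers.

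For a (pro- or ind-)unipotent group, equivariance of a sheaf is a property: its pullback under every orbit map must be locally constant \cite[Proposition 2.7.8]{KS}. We call such sheaves \emph{invariant}. Direct and inverse images along equivariant maps preserve invariance.

\section{Generalities.}

\subsection{The Whittaker category and Whittaker coefficients.}\label{whit}

We recall the global Kirillov model of \cite{Ga}, which is the one used in \cite[Section 2.1]{B}.

\subsubsection{}
Let $\cY\to U$ be Drinfeld's compactification with poles. It classifies a point $(x_i)\in U$, a $G$-bundle, and a generalized $B$-reduction with $T$-bundle $\check\rho(\omega_X)$, which may have zeros anywhere and poles at the $x_i$. The projection $\bar p:\cY\to\Bun_G$ is $\bG_m$-invariant. We write $j$ also for base changes of $U^\circ\to U$.

Let $\uy\subset X$ be finite and nonempty. Over the locus where $\uy$ avoids the $x_i$ and the zeros, the trivializations of the reduction near $\uy$ form an $L^+N_\uy$-torsor. The $\check\rho(\omega_X)$-twisted loop group $LN_\uy$ acts on this torsor by regluing. Let $\chi_\uy:LN_\uy\to\bC$ be the sum of the residues of the simple root coordinates.

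Call a $\bG_m$-equivariant sheaf on $\cY$ \emph{admissible} if for every $\uy$ its pullback to the torsor is $\ker\chi_\uy$-invariant. Call it \emph{degenerate} if these pullbacks are $LN_\uy$-invariant. The category $\Whit_\kappa(U)$ is the quotient of admissible sheaves by degenerate ones. The adjoint pair $(j^*,j_*)$ passes to the quotients. The left adjoint $p^L$ of the quotient functor sends $W$ to the admissible sheaf that is left orthogonal to degenerate sheaves and maps to $W$ with degenerate cone.

The object $\coeff(\cF)$ is the class of the $*$-average of $\bar p^!\cF$, so that
\begin{equation}\label{adj}
\Hom_{\Whit_\kappa(U)}(W,\coeff(\cF))=\Hom_{\cY/\bG_m}(p^LW,\bar p^!\cF).
\end{equation}
It is compatible with $!$-restriction to diagonals, and so defines an object over $\Ran$. The complexes (\ref{adj}) for the open subsets of $U$ form the sheaf $\cHom_U(W,\coeff(\cF))$.

\subsubsection{}\label{std}
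Let $\lambda=(\lambda_i)_{i\in I}$ be dominant coweights. Over $U^\circ$, the $B$-bundles with $T$-bundle
$$P_\lambda=\check\rho(\omega_X)\bigl(-\textstyle\sum\lambda_ix_i\bigr)$$
form a locally closed substack $\cY^\lambda\subset\cY$. Adding the simple root extension classes in $H^1(X,\omega_X)=\bC$ gives a map $\chi^\lambda:\cY^\lambda\to U^\circ\times\bC$ with contractible fibers. Given a twisted sheaf $\cL$ on $U^\circ=U^\circ\times\{1\}$, extend it equivariantly to $U^\circ\times\bC^\times$, take the $*$-extension to $U^\circ\times\bC$, pull back along $\chi^\lambda$, and extend by zero to $\cY$. The result is $\Delta^\lambda(\cL)$.

The right adjoint $W\mapsto W^\lambda$ of $\Delta^\lambda$ is $!$-restriction to $\cY^\lambda$. An object is \emph{constructible} if, after $!$-restriction to each stratum of the diagonal stratification, all the $W^\lambda$ are locally constant. Such objects form the subcategory $\Whit^c_\kappa(U)$. We use two standard facts; see \cite[Section 6.2]{FGV} and \cite[Sections 4 and 5]{Ga}.
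\begin{itemize}
\item[(W1)] The functors $W\mapsto W^\lambda$ are jointly conservative on $\Whit_\kappa(U^\circ)$, since admissible sheaves on the other strata of $\cY$ are degenerate.
\item[(W2)] If $\cL$ is a local system, then $\Delta^\lambda(\cL)$ is constructible. Indeed, the Whittaker category can be computed on the affine Grassmannian, which is locally a product over $U^\circ$.
\end{itemize}
In the situation of (W2) the object $j_*\Delta^\lambda(\cL)$ is also constructible, because its $!$-restrictions to the diagonals vanish.

\subsection{Singular support.}

We identify a complex covector with its real part. Call sheaves $A,A'$ on a manifold \emph{transverse} if $\Ss(A)\cap\Ss(A')$ lies in the zero section. We use the following results of \cite{KS}. For their extension to unbounded complexes see \cite{RS} and \cite[Section 2.2]{AI}.
\begin{itemize}
\item[(M1)] If $g$ is a submersion, then $\Ss(g^!A)=g^*\Ss(A)$. If $g$ is proper on the support of $A$, every covector in $\Ss(g_*A)$ pulls back to $\Ss(A)$ at some point of the fiber. A sheaf is locally constant along the fibers of a submersion if and only if its singular support annihilates them (5.4.4, 5.4.5).
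\item[(M2)] If $A,A'$ are transverse, then $\Ss(\cHom(A,A'))\subset\Ss(A')-\Ss(A)$. If $\Ss(A)\cap(-\Ss(A'))$ lies in the zero section, then $\Ss(A\otimes A')\subset\Ss(A)+\Ss(A')$ (5.4.14).
\item[(M3)] If $0$ is a regular value of a real function $h$, the nonzero covectors in $\Ss(k_{\{h\ge0\}})$, and those in $\Ss(k_{\{h<0\}})$, are the positive multiples of $dh$ along $\{h=0\}$ (5.3.3).
\item[(M4)] If $A$ is a sheaf on $S\times(c_0,c_1)$ and no covector in $\Ss(A)$ has positive second component, then $\Hom(k_{S\times[c,c_1)},A)=0$ for $c_0<c<c_1$ (5.2.3, 3.5.3).
\end{itemize}

\begin{lm}\label{stalk}
Let $A,A'$ be transverse, with $A$ bounded and weakly $\bR$-constructible. Then $\cHom(A,A')_x=0$ if $i_x^!A=0$, and also if $i_x^!A$ is finite-dimensional and $A'_x=0$.
\end{lm}

\begin{proof}
We follow the proof of \cite[5.4.14]{KS}. The sheaf $\cHom(A,A')$ is the $!$-restriction of $\cHom(p_1^*A,p_2^!A')$ to the diagonal. By transversality the diagonal is non-characteristic, so this is a shift of the $*$-restriction \cite[5.4.2, 5.4.13]{KS}. By \cite[3.1.15]{KS}, the stalk at $x$ is therefore a shift of
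$$\colim_{O\ni x}\Hom(\Gamma_c(O,A),\Gamma(O,A')).$$
For small balls $O$ we have $\Gamma_c(O,A)=i_x^!A$ by \cite[8.4.7]{KS}. Both assertions follow.
\end{proof}

\section{Proper models for Whittaker sheaves.}\label{models}

\subsection{The group and the space.}

Theorem \ref{geom} is local, so we fix $s_0\in X^I$ and let $U$ be a small neighborhood of it. Choose a coordinate disc $\{|t|\le2\}\subset X$, with center $y$, that contains no $x_i$ for $(x_i)\in U$. Put
$$D=2\sum_{i\in I}x_i,\qquad\Omega=\omega_X(D),\qquad P=\check\rho(\Omega).$$
These vary over $U$, as does everything built from them. We write $P$ also for the induced $G$-bundle. Thus $\fg_P=\bigoplus\fg_n\otimes\Omega^n$, and $f$ is a section of $\fg_P\otimes\Omega$. The degree of $\Omega$ is at least twice the genus, so $H^1(X,\Omega^n)=0$ for $n\ge1$. Hence every $N_P$-torsor on $X$ is trivial, and $N_P(X)$ is a smooth unipotent group over $U$.

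Let $J$ be the group of automorphisms of $P$ on the formal neighborhood of $D$ whose restriction to $D$ lies in $N_P$. It is pro-unipotent. It has a character $\chi:J\to\bC$ with differential $u\mapsto\Res_D\langle f,u\rangle$, and we put $J_0=\ker\chi$. By the residue theorem, $N_P(X)\subset J_0$.

Multiply one $e_\alpha$ by a $1$-form, depending holomorphically on the point of $U$, whose only poles are simple poles at one of the $x_i$ and at $y$, with residues $1$ and $-1$. This gives a section $e$ of $\fn_P$ over $X\setminus y$, of weight $1$, with $\chi(\exp ze)=z$.

Now fix $\lambda$. Over $U^\circ$, the bundle $P_\lambda$ is a modification of $P$ of some type $\mu_i$ at each $x_i$. Choose resolutions of the Schubert varieties $\overline{\Gr}{}^{\mu_i}$ that are isomorphisms over $\Gr^{\mu_i}$ and are equivariant for $L^+G$ and for changes of coordinate. Order $I$. A \emph{chain} is a sequence of modifications of $G$-bundles, the $i$-th of type at most $\mu_i$ at $x_i$, each equipped with a lift to the resolution.

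The chains starting at $P$ form a manifold $Z$, with a proper submersion $\tau:Z\to U$ and a fiberwise action of $J\rtimes\bG_m$. The last bundle of a chain inherits a meromorphic $B$-reduction from $P$. This defines a $\bG_m$-equivariant map
$$\pi:Z\to\cY.$$

\begin{df}
A \emph{model} is a $\bG_m$-equivariant, $J_0$-invariant sheaf on $Z$ or on $Z^\circ=\tau^{-1}(U^\circ)$.
\end{df}

\begin{lm}\label{stdmodel}
For a twisted local system $\cL$ on $U^\circ$ there is a model $K^\circ$ on $Z^\circ$ with $\pi_!K^\circ\cong\Delta^\lambda(\cL)$. The sheaf $j_*K^\circ$ is bounded and weakly $\bR$-constructible, and $\Ss(K^\circ)$ contains no nonzero covector pulled back from $U^\circ$.
\end{lm}

\begin{proof}
Let $O\subset Z^\circ$ be the $J$-orbit of the section $P_\lambda$. We have $J=L^+N_P\cdot(J\cap L^+B^-_P)$, with arcs taken along $D$. The second factor fixes $P_\lambda$ because the $\lambda_i$ are dominant. So $O=L^+N_P/L^+N_{P_\lambda}$, and $\chi$ vanishes on the stabilizer. The resulting function on $O$ is $J_0$-invariant, and up to sign it is the function given by $\chi^\lambda\circ\pi$.

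The space $O$ classifies $N_{P_\lambda}$-torsors on $X$ with a trivialization of the induced $N_P$-torsor. Hence $O\to\cY^\lambda$ is an $N_P(X)$-torsor, and $\pi_!\pi^!=\on{id}$ on $\cY^\lambda$. Let $K^\circ$ be the $!$-pullback of $\Delta^\lambda(\cL)|_{\cY^\lambda}$ to $O$, extended by zero.

This sheaf is bounded and locally constant along the strata of an algebraic stratification. So $j_*K^\circ=\cHom(k_{Z^\circ},j_!K^\circ)$ is bounded and weakly constructible \cite[8.4.6]{KS}. Locally on $U^\circ$, coordinates near the $x_i$ trivialize the triple $(Z^\circ,O,\chi)$, and $K^\circ$ is then pulled back from the fiber. This gives the last assertion.
\end{proof}

\subsection{Extension across the diagonals.}

\begin{pr}\label{clean}
\leavevmode
\begin{enumerate}
\item If $K$ is a model, then $\pi_!K$ is admissible. It is degenerate if $K$ is $J$-invariant.
\item If $K$ is a model on $Z^\circ$, then $\pi_!j_*K\to j_*\pi_!K$ is an isomorphism in $\Whit_\kappa(U)$.
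\end{enumerate}
\end{pr}

\begin{proof}
Let $\cY'\subset\cY$ be the closed substack on which the generalized reduction has no poles when its $T$-bundle is taken to be $P$. Let $\cH$ classify a point of $\cY'$, with $G$-bundle $P'$, and a chain starting at $P'$. Passing to the last bundle gives a map $h:\cH\to\cY$. It is proper, since chains with a given end form a proper family and $\cY'$ is closed. It commutes with regluing at $\uy$.

Let $\cH_0\subset\cH$ be the open locus where the reduction of $P'$ has no zeros. Since $N_P$-torsors are trivial, $\cH_0=N_P(X)\backslash Z$. So $\pi$ factors as
$$Z\xrightarrow{\ r\ }\cH_0\xrightarrow{\ u\ }\cH\xrightarrow{\ h\ }\cY.$$
A model has the form $K=r^!\bar K$, and $\pi_!K=h_*u_!\bar K$.

(1) Triviality of $N_P$-torsors also gives $LN_\uy=N_P(X\setminus\uy)\cdot L^+N_\uy$. For $\gamma\in N_P(X\setminus\uy)$, regluing by $\gamma$ at $\uy$ has the same effect on $\cH_0$ as acting on $Z$ by $\gamma^{-1}\in J$. By the residue theorem, $\chi_\uy(\gamma)=\chi(\gamma^{-1})$. Hence $\bar K$ is $\ker\chi_\uy$-invariant, and it is $LN_\uy$-invariant if $K$ is $J$-invariant. The functor $h_*u_!$ preserves both properties.

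(2) Both $r^!$ and $h_*$ commute with $j_*$. So it suffices to show that the cone $C$ of $u_!j_*\bar K\to j_*u_!\bar K$ is $LN_\uy$-invariant. We know that $C$ is $\ker\chi_\uy$-invariant and vanishes on $\cH_0$. Let $J'$ be the pro-unipotent group over $\cY'$ of automorphisms of $P'$ on the formal neighborhood of $D$ that are trivial on $D$. It acts on $\cH$ by moving the chain, and this action commutes with regluing. Over $\cH_0$ it is contained in $J_0$. So $C$ is $J'$-invariant as well.

Take a point of $\cH\setminus\cH_0$ for which $\uy$ avoids $D$ and the zeros. Its reduction saturates to a genuine $B$-reduction of $P'$ with $T$-bundle $P(\sum\nu_xx)$. Here the $\nu_x$ are non-negative combinations of simple coroots, and some $\nu_{x_0}$ is nonzero. Choose a simple root $\alpha$ with $\alpha(\nu_{x_0})>0$.

Let $\fn'\subset\fg_{P'}$ be the nilradical of the saturated reduction. The simple root coordinates give a surjection
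$$\fn'(-D)\longrightarrow\bigoplus_{\beta\text{ simple}}\omega_X\bigl(\textstyle\sum_x\beta(\nu_x)\,x\bigr).$$
The curve $X\setminus\uy$ is affine. So $\fn'(-D)$ has a section $\gamma$ over it whose $\alpha$-coordinate has a simple pole at $x_0$ and no other pole, and whose other simple root coordinates vanish. By the residue theorem, $\chi_\uy(\exp\gamma)\ne0$.

Regluing our point by $\exp(z\gamma)$ at $\uy$ is the same as acting on it by $\exp(-z\gamma)\in J'$. Thus its stabilizer in $LN_\uy\times J'$ maps onto $\bC$ under $\chi_\uy$. The pullback of $C$ under the orbit map is invariant under this stabilizer and under the normal subgroup $\ker\chi_\uy\times J'$. It is therefore constant.
\end{proof}

\subsection{The left adjoint.}

Let $\Psi$ be the fiber of the canonical map $k_{\{0\}}\to k_\bC[2]$ of $\bG_m$-equivariant sheaves on $\bC$. It is the $*$-extension of $k[1]$ from $\bC^\times$, and $\Gamma_c(\bC,\Psi)=0$. Write $\star$ for $!$-convolution along the action of $\exp(ze)$ on $Z$.

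\begin{lm}\label{left}
For a model $K$ we have $p^L(\pi_!K)\cong\pi_!(\Psi\star K)$.
\end{lm}

\begin{proof}
The sheaf $\Psi\star K$ is a model, and the cone of $\Psi\star K\to K$ is $J$-invariant. By Proposition \ref{clean}(1), the cone of $\pi_!(\Psi\star K)\to\pi_!K$ is degenerate.

Let $W$ be degenerate. Acting on $Z$ by $\exp(ze)$ amounts to regluing by $\exp(-ze)$ at $y$, so $\pi^!W$ is invariant under this action. Hence
$$\Hom(\pi_!(\Psi\star K),W)=\Hom(\Gamma_c(\bC,\Psi)\otimes K,\pi^!W)=0.\qedhere$$
\end{proof}

\section{Microlocal estimates.}

\subsection{Nilpotent Higgs fields near the Kostant section.}

The form $dt$ trivializes $\Omega$ and $P$ on the disc around $y$. Choose $m>\deg\Omega^{n+1}$ for all $n$ with $\fg_n\ne0$, and put
$$V=\fb^-t^{-1}\oplus\dots\oplus\fb^-t^{-m}.$$
The weights of $\bG_m$ on $V$ are non-positive. Fix a Hermitian product $(-,-)$ on $V$, linear in the first variable, for which the weight spaces are orthogonal.

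Given $s\in U$, $v\in V$ and $\zeta\in\bC$, consider holomorphic sections $\varphi$ of $\fg_P\otimes\Omega$ over $X\setminus y$ such that
\begin{equation}\label{cond}
\Ad(\exp(-v))\varphi\ \text{ is regular at }y,\qquad(\varphi-\zeta f)|_D\ \text{ takes values in }\fb.
\end{equation}
For such a section define $\eta\in V^*$ by
\begin{equation}\label{eta}
\eta(w)=\Res_y\bigl\langle\varphi,\ \partial_w(\exp v)\exp(-v)\bigr\rangle.
\end{equation}

\begin{lm}\label{higgs}
After shrinking $U$ around $s_0$, there is $\epsilon>0$ such that the following holds whenever $|v|<\epsilon$.
\begin{enumerate}
\item If $\zeta=0$ and $\eta=0$, then $\varphi=0$.
\item If $\varphi$ is nilpotent, $\zeta=1$ and $\eta=-2(-,v)$, then $v=0$.
\end{enumerate}
\end{lm}

\begin{proof}
Otherwise one of the two statements has counterexamples $(s_l,v_l,\varphi_l)$ with $s_l\to s_0$ and $v_l\to0$. We first linearize. Put
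$$\psi_l=\varphi_l-\zeta f,\qquad r_l=\|\psi_l\|+\zeta|v_l|>0,$$
where $\|\cdot\|$ is the supremum over $X\setminus\{|t|<1\}$ for a continuous family of metrics.

The function $\Ad(\exp(-v_l))\varphi_l-\zeta f$ is holomorphic on $\{|t|\le2\}$ and is $O(r_l)$ on the boundary, hence on the whole disc. It follows that $\psi_l=O(r_l)$ on each compact subset of $X\setminus y$. By Montel's theorem we may assume that $(\psi_l,\zeta v_l)/r_l$ converges to a pair $(\psi,v)$ over $s_0$, with $\|\psi\|+|v|=1$.

Write $\psi=\psi^++\psi^-$ according to $\fg=\fb\oplus\fn^-$. Since $\langle\fn^-,\fb^-\rangle=0$, the conditions (\ref{cond}) and the hypothesis on $\eta$ become in the limit
\begin{equation}\label{lin}
\psi-[v,f]\ \text{ is regular at }y,\qquad\psi^-|_D=0,\qquad\Res_y\langle\psi^+,w\rangle=-2(w,v)\ \text{ for }w\in V.
\end{equation}
As $[v,f]$ takes values in $\fn^-$, the section $\psi^+$ is regular on all of $X$.

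Suppose $v=0$. The components of $\psi^-$ are then global sections of the bundles $\Omega^{n+1}(-D)$ with $n\le-1$, which have negative degree. The components of $\psi^+$ are global sections of the bundles $\Omega^{n+1}$ vanishing to order $m$ at $y$. So $\psi=0$, a contradiction.

Hence $v\ne0$. This means that we are in case (2), and that $r_l=O(|v_l|)$ tends to $0$. The sections $f+\psi_l$ are nilpotent, and the orbit of $f$ is open in the nilpotent cone. So $\psi$ takes values in the tangent space $[f,\fg]$. This space is graded, and $\on{ad}f$ maps $\fn$ isomorphically onto its intersection with $\fb$. Thus $\psi^+=[f,a]$ for some $a\in H^0(X,\fn_P)$. Now (\ref{lin}) gives
$$-2|v|^2=\Res_y\langle[f,a],v\rangle=\Res_y\langle a,[v,f]\rangle=\Res_y\langle a,\psi^-\rangle.$$
But $\langle a,\psi^-\rangle$ is a section of $\Omega(-D)=\omega_X$ over $X\setminus y$, so its residue at $y$ is zero. This contradicts $v\ne0$.
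\end{proof}

\subsection{A non-characteristic cut-off.}

Let $E=\bC\oplus V$, with $\bG_m$ acting on the first coordinate $z$ with weight $1$. Put
$$\phi(z,v)=\re z-|v|^2,\qquad H=\{\re z\ge0,\ v=0\}.$$
For a sheaf $M$ on $U\times E$ and a locally closed $R\subset E$, let $M_R$ be the direct image of $\cHom(k_{U\times R},M)$ on $U$.

\begin{lm}\label{cut}
Let $M$ be $\bG_m$-equivariant, and let $\Lambda$ be the image of $\Ss(M)$ in $T^*E$. Assume that $d\phi\notin\Lambda$ at all points with $0<|v|<\epsilon$. Choose $0<\delta<\epsilon^2/2$ and put
$$R=\{|z|<\delta,\ \phi\ge-\delta/2\}.$$
Then $\Lambda\cap\Ss(k_R)$ lies in the zero section, and $M_H\cong M_R$.
\end{lm}

\begin{proof}
On $Q=\{|z|\le\delta,\ \phi>-\delta\}$ we have $|v|<\epsilon$. At a point of $Q\setminus\{0\}$ consider a covector
\begin{equation}\label{cov}
a\,d\phi+b\,d|z|^2,\qquad a,b\ge0,\quad(a,b)\ne(0,0),\quad b=0\ \text{ unless }|z|=\delta.
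\end{equation}
We claim that it is neither zero nor in $\Lambda$. If $b=0$ and $v\ne0$, this is the assumption. In the remaining cases $z\ne0$, and by equivariance it is enough to show that (\ref{cov}) does not annihilate the $\bG_m$-orbit. Suppose it does. Pairing with the generators of rotations and dilations gives
$$a\on{Im}z=0,\qquad a(\re z+c)+2b|z|^2=0,$$
where $c\ge0$ is the derivative of $-|v|^2$ under dilation. So $a>0$ and $z$ is real. If $b=0$, then $v=0$, so $c=0$ and $z=0$, which is false. If $b>0$, then $z=\pm\delta$ and $z\ge\phi>-\delta$, so $z=\delta$ and the second equation fails. This proves the claim.

By (M2) and (M3), every nonzero covector in $\Ss(k_R)$ has the form (\ref{cov}). This gives the first assertion.

For the second, put $H_0=H\cap\{|z|<\delta\}$ and $R_0=\{|z|<\delta,\ \phi\ge0\}$. Each of the inclusions
$$H\supset H_0\subset R_0\subset R$$
is open or closed. So it suffices to show that $M_S=0$ for each of the three differences $S$.

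The sets $H\setminus H_0$ and $R_0\setminus H_0$ lie in $\{z\ne0\}$, and each meets every $\bR_{>0}$-orbit in a half-open interval or not at all. For the second set, note that along an orbit with $\re z>0$ and $v\ne0$ the function $\phi$ increases strictly and starts out negative. Let $\sigma$ be the quotient map of $U\times\{z\ne0\}$ by $\bR_{>0}$. By base change, $\sigma_!k_{U\times S}=0$ for both sets. By equivariance, $M$ has the form $\sigma^!M'$ on $U\times\{z\ne0\}$. So $M_S=0$ by adjunction.

Finally, let $A$ be the direct image of $\cHom(k_{\{|z|<\delta\}},M)$ under $\on{id}\times\phi$, restricted to $U\times(-\delta,0)$. Over this set the map is proper on the support. By (M1)--(M3), a covector in $\Ss(A)$ with positive second component would give a covector (\ref{cov}) in $\Lambda$. So there is none. Applying (M4) over each open subset of $U$, we get $M_{R\setminus R_0}=0$.
\end{proof}

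\section{The quantum Langlands functor.}

\subsection{Whittaker coefficients near the diagonals.}

\begin{proof}[Proof of Theorem \ref{geom}]
Take $U$ and $\epsilon$ as in Lemma \ref{higgs}, and $K^\circ$ as in Lemma \ref{stdmodel}. Put $K=j_*K^\circ$. By Proposition \ref{clean}, the sheaf $\pi_!K$ represents $j_*\Delta^\lambda(\cL)$.

For $(g,z,v)\in Z\times E$, take the last bundle of the chain $\exp(ze)g$ and reglue it by $\exp v$ on the punctured disc around $y$. This is a holomorphic family of $G$-bundles on $X$. By GAGA it defines a $\bG_m$-invariant analytic map
$$\Pi:Z\times E\to\Bun_G.$$
The gerbe pulled back along $\Pi$ descends to $Z$, so we may form the untwisted $\bG_m$-equivariant sheaf
$$M=(\tau\times\on{id})_*\cHom(K\boxtimes k_E,\Pi^!\cF)$$
on $U\times E$.

\emph{Step 1: the sheaf in the theorem is $M_H$.} View $\Psi$ as a sheaf on $\bC\times\{0\}\subset E$. By (\ref{adj}), Lemma \ref{left} and adjunction, for every open $U'\subset U$ we have
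$$\Hom_{\Whit_\kappa(U')}(\pi_!K,\coeff(\cF))=\Hom_{(U'\times E)/\bG_m}(k_{U'}\boxtimes\Psi,M).$$
On the right we may replace $\bG_m$ by the unit circle. Polar coordinates show that $\Psi$ is the $!$-average of $k_{[0,\infty)}$ over the circle. It is also the $!$-average of $k_H$, because $H\setminus[0,\infty)$ meets each circle $|z|=\text{const}>0$ in two half-open arcs. So the right side is the non-equivariant $\Hom(k_{U'\times H},M)=\Gamma(U',M_H)$.

\emph{Step 2: the singular support of $M$.} From now on we work over $\{|v|<\epsilon\}$. A covector on $\Bun_G$ at $\Pi(g,z,v)$ is a Higgs field $\varphi$. Away from $D$ and $y$ we view it as a section of $\fg_P\otimes\omega_X$. Write
$$\Pi^*\varphi=(\beta,\zeta,\eta)\in T^*_gZ\oplus\bC\oplus V^*.$$
Serre duality is given by residues. So $\eta$ is given by (\ref{eta}), we have $\zeta=\Res_D\langle\varphi,e\rangle$, and $\beta$ takes the value $\Res_D\langle\varphi,\Ad(\exp ze)u\rangle$ on the vector field of $u\in\Lie J$.

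Suppose that $\beta$ annihilates the $J_0$-orbit of $g$. Since $\Lie J=\Lie J_0\oplus\bC e$ and $J_0$ is normal, we get
$$\Res_D\langle\varphi-\zeta f,u\rangle=0\qquad\text{for all }u\in\Lie J.$$
The elements $u$ vanishing on $D$ show that $\varphi$ is a regular section of $\fg_P\otimes\Omega$ near $D$. The remaining ones show that $(\varphi-\zeta f)|_D$ takes values in $\fb$. Thus (\ref{cond}) holds, and Lemma \ref{higgs} applies to $\varphi$.

Covectors in $\Ss(K)$ annihilate the $J_0$-orbits. So Lemma \ref{higgs}(1) shows that $\Pi^*\varphi$ can be zero, or lie in $\Ss(K\boxtimes k_E)$, only if $\varphi=0$. Hence $\Pi$ is a submersion, and $K\boxtimes k_E$ is transverse to $\Pi^!\cF$. By (M1) and (M2), for every $(\xi,\zeta,\eta)\in\Ss(M)$ there are $g\in Z$ and a nilpotent $\varphi$ with
$$\Pi^*\varphi=(\beta,\zeta,\eta),\qquad\beta-\tau^*\xi\in\Ss(K).$$
This $\beta$ annihilates the $J_0$-orbit, since $J_0$ acts along the fibers of $\tau$. We obtain three properties of $M$.
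\begin{enumerate}
\item[(a)] $M$ satisfies the hypothesis of Lemma \ref{cut}. Indeed, $d\phi=(1,-2(-,v))$, so Lemma \ref{higgs}(2) applies.
\item[(b)] Over $U^\circ$, the set $\Ss(M)$ contains no $(\xi,0,0)$ with $\xi\ne0$. Otherwise Lemma \ref{higgs}(1) gives $\varphi=0$, so $-\tau^*\xi\in\Ss(K^\circ)$, contrary to Lemma \ref{stdmodel}.
\item[(c)] The stalks of $M$ over $U\setminus U^\circ$ vanish. Indeed, the costalks of $j_*K^\circ\boxtimes k_E$ vanish there, so this follows from Lemma \ref{stalk} and proper base change.
\end{enumerate}

\emph{Step 3: conclusion.} By (a) and Lemma \ref{cut}, we have $M_H\cong M_R$, and $k_{U\times R}$ is transverse to $M$. The closure of $R$ is compact in $\{|v|<\epsilon\}$, and $k_{U\times R}$ is $\bR$-constructible. So (c), Lemma \ref{stalk} and proper base change show that $M_R$ has zero stalks on $U\setminus U^\circ$.

Let $\xi\in\Ss(M_R)$ lie over $U^\circ$. By (M1) and (M2), there is $\theta\in\Ss(k_R)$ with $(\xi,\theta)\in\Ss(M)$. Then $\theta=0$ by Lemma \ref{cut}, and $\xi=0$ by (b). Hence $M_R$ is locally constant on $U^\circ$.
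\end{proof}

\subsection{Lax global sections and the Fundamental Local Equivalence.}

The category $\Rep_q(\check G)$ defines a constructible cosheaf of categories on $\Ran$. Equivalently \cite{Le}, it defines a functor on the enter-path category: there is a category $\cC_s$ for each finite subset $s\subset X$, and a continuous fusion functor $m_\gamma:\cC_s\to\cC_{s'}$ for each enter path $\gamma:s\to s'$. An object of $\Gamma^{\on{lax}}(\Ran,\Rep_q(\check G))$ is a coherent system of objects $W_s\in\cC_s$ and maps $m_\gamma W_s\to W_{s'}$.

Factorization homology is the colimit of this functor \cite[Theorem 5.5.4.14]{HA}. A colimit of presentable categories is the limit along the right adjoints \cite[Section 5.5.3]{HTT}. So $\int_X\Rep_q(\check G)$ is the full subcategory of lax sections for which all the adjoint maps
\begin{equation}\label{cart}
W_s\longrightarrow m_\gamma^RW_{s'}
\end{equation}
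are isomorphisms.

The Fundamental Local Equivalence is understood as an equivalence of categories over $\Ran$. That is, it identifies $\Whit^c_\kappa(U)$ with $\Gamma^{\on{lax}}(U,\Rep_q(\check G))$ for open $U\subset X^I$, compatibly with restriction to open subsets and $!$-restriction to diagonals. It is used in this way in \cite[Proposition 6.3.3]{B}, where the two sides are compared over tubular neighborhoods of the strata. We need nothing about its construction.

\subsection{Construction of the functor.}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{geom} to a ball $U$ that meets no diagonal, with $\cL$ of rank one. It says that every $\coeff(\cF)^\lambda$ is locally constant. This holds for all $I$, so $\coeff(\cF)$ is constructible.

Use $\FLE$ to regard $W=\coeff(\cF)$ as a lax section. The paths $\gamma$ for which (\ref{cart}) is invertible are closed under composition, and they include all paths within a stratum. Up to such a path, any $\gamma:s\to s'$ starts in a union of small discs around the points of $s'$. There it is homotopic to a path that merges points two at a time. So it is enough to treat the collision of exactly two points.

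We may therefore work on a polydisc $U\subset X^I$, centered at $s'$, in which the complement of $U^\circ$ is a coordinate hyperplane. A lax section over $U$ then consists of a section $W^\circ$ over $U^\circ$, an object $W_{s'}$, and a map
$$W^\circ\longrightarrow m^RW_{s'}$$
of sections over $U^\circ$, whose values are the maps (\ref{cart}). Let $C$ be the fiber of this map. For a section $\cA$ over $U^\circ$, the section $j_*\cA$ has value $0$ at $s'$. Hence
$$\Hom(j_*\cA,W)=\Hom(\cA,C).$$
By (W2) we may take $\cA=\Delta^\lambda(\cL)$. By Theorem \ref{geom}, the left side is then the complex of global sections of a sheaf on $U$ that is locally constant on $U^\circ$ and zero on the hyperplane. These global sections equal the stalk at $s'$, which is zero.

Thus $\Hom(\cL,C^\lambda)=0$ for all $\lambda$ and $\cL$. If $\cL$ is the $!$-direct image of the constant sheaf on the contractible universal cover of $U^\circ$, this complex is a stalk of the locally constant sheaf $C^\lambda$. So $C^\lambda=0$ for all $\lambda$, and $C=0$ by (W1).

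Therefore $W$ lies in $\int_X\Rep_q(\check G)$. This subcategory is full, so $\FLE\circ\coeff$ factors through it. The resulting functor is $\bL_\kappa^{\on{Betti}}$.
\end{proof}

\begin{rem}
The argument in \cite{B} is phrased in terms of the pairing $\Gamma_c(\cY/\bG_m,p^LW\otimes\bar p^*\cF)$, with $\cF$ nilpotent and oppositely twisted. Its linear dual is (\ref{adj}) for the Verdier dual of $\cF$, which is again nilpotent. So this pairing also vanishes for $W=j_*\Delta^\lambda(\cL)$ on the polydiscs above.
\end{rem}

\begin{rem}\label{other}
We used that $G$ is adjoint only to regard $\check\rho$ as a cocharacter. For a general semisimple group, choose a square root of $\omega_X$ and let $\bG_m$ act through $2\check\rho$. Then the sheaves $\cL$ in \ref{std} are taken $\{\pm1\}$-equivariant. In Step 1, the sheaf $\Psi$ becomes a direct summand of the average of $k_H$, so the sheaf in Theorem \ref{geom} is a direct summand of $M_H$. The rest of the proof is unchanged.
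\end{rem}

\begin{thebibliography}{BZN}

\bibitem[AI]{AI} T.~Asano and Y.~Ike, \emph{Completeness of derived interleaving distances and sheaf quantization of non-smooth objects}, arXiv:2201.02598.

\bibitem[B]{B} E.~Bogdanova, \emph{Quantum Betti geometric Langlands functor}, arXiv:2606.29585.

\bibitem[B2]{B2} E.~Bogdanova, \emph{Non-vanishing of quantum geometric Whittaker coefficients}, arXiv:2508.19058.

\bibitem[BZN]{BZN} D.~Ben-Zvi and D.~Nadler, \emph{Betti geometric Langlands}, Proc. Sympos. Pure Math. \textbf{97.2} (2018), 3--41.

\bibitem[FGV]{FGV} E.~Frenkel, D.~Gaitsgory and K.~Vilonen, \emph{Whittaker patterns in the geometry of moduli spaces of bundles on curves}, Ann. of Math. \textbf{153} (2001), 699--748.

\bibitem[FK]{FK} J.~F{\ae}rgeman and M.~Kj{\ae}rsgaard, \emph{Local constancy of the Betti automorphic category over the moduli of curves}, arXiv:2610.12384.

\bibitem[Ga]{Ga} D.~Gaitsgory, \emph{The local and global versions of the Whittaker category}, arXiv:1811.02468.

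\bibitem[GR]{GR} D.~Gaitsgory and S.~Raskin, \emph{Proof of the geometric Langlands conjecture I: construction of the functor}, arXiv:2405.03599.

\bibitem[HA]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[HTT]{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. \textbf{170}, Princeton University Press, 2009.

\bibitem[KS]{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. \textbf{292}, Springer, 1990.

\bibitem[Le]{Le} D.~Lejay, \emph{Constructible hypersheaves via exit paths}, arXiv:2102.12325.

\bibitem[NT]{NT} D.~Nadler and J.~Taylor, \emph{The Whittaker functional is a shifted microstalk}, arXiv:2206.09216.

\bibitem[NY]{NY} D.~Nadler and Z.~Yun, \emph{Spectral action in Betti geometric Langlands}, Israel J. Math. \textbf{232} (2019), 299--349.

\bibitem[Ra]{Ra} S.~Raskin, \emph{$\mathcal W$-algebras and Whittaker categories}, arXiv:1611.04937.

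\bibitem[RS]{RS} M.~Robalo and P.~Schapira, \emph{A lemma for microlocal sheaf theory in the $\infty$-categorical setting}, arXiv:1611.06789.

\end{thebibliography}

\end{document}
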